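\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Convex Polygons in the Higher Dimensional Pentagram Zoo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\P{\mbox{\boldmath{$P$}}}
\def\R{\mbox{\boldmath{$R$}}}
\def\Z{\mbox{\boldmath{$Z$}}}

\begin{document}
\maketitle

\begin{abstract}
Khesin and Soloviev attach a pentagram map $T_I$ in projective $d$-space to each pattern $I$ of diagonal hyperplanes. We determine which of these maps preserve convex polygons. Apart from a relabeling map, they are exactly the short-diagonal map and the dented maps. For these maps, every convex orbit is precompact modulo projective transformations and almost every one is recurrent. The short-diagonal map shrinks every convex polygon to a point when $d$ is even and to a line when $d$ is odd, and we give an algebraic formula for the limit. The proofs use the homotopy and energy method from Schwartz's work on birds.
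\end{abstract}

\section{Introduction}

\subsection{Context}

The pentagram map began its life among convex polygons, and that is where it behaves best. It replaces a convex polygon by the smaller convex polygon cut out by the shortest diagonals. Schwartz \cite{SCH1}, \cite{SCH2} proved that the orbits are precompact modulo projective transformations, that almost all of them are recurrent, and that the polygons themselves shrink exponentially to a point. Glick \cite{GLICK} found an algebraic formula for this point.

The map has many relatives in higher dimensions, and a great deal is known about their integrability. See \cite{KS1}, \cite{KS2}, \cite{MB}, \cite{IZOS}. The geometric theory did not follow them there, because its first step was missing. In Glick's words \cite[\S 1]{GLICK}, these maps ``are not known to possess a property analogous to preserving convexity.'' So, which of them preserve convexity, and what do they do to convex polygons?

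In the plane, deeper diagonals destroy convexity. Schwartz \cite{BIRD} found a substitute, the $k$-{\it birds\/}, and Zou \cite{ZOU} later found invariant families of planar spirals. In higher dimensions, the closest results we know concern collapse. Yao \cite{YAO} located the finite-time collapse point of axis-aligned polygons under the corrugated pentagram maps. Stiegler \cite{STI} extended Glick's operator to maps with a scaling symmetry in any dimension, and related collapse points, when they exist, to its fixed points. He proved collapse for almost every polygon with a periodic projective class, and conjectured it for almost every polygon.

The idea we take from \cite{BIRD} is this. One describes the good polygons as those which can be reached from the regular polygon without violating a local nondegeneracy condition. Global statements are then proved by homotopy, and a conserved product of cross ratios controls degeneration. We show that in higher dimensions this method applies to convex polygons themselves.

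\subsection{The Maps and the Polygons}

Throughout, $d \geq 2$ and $r=d+1$ and $n>2d$. We write $\P^d$ for real projective space and use square brackets for determinants.
\newline
\newline
{\bf The Polygons:\/} An $n$-gon $P$ in $\P^d$ is {\it convex\/} if its vertices have lifts $V_1,...,V_n \in \R^r$ such that
$$[V_{i_0},...,V_{i_d}], \hskip 30pt 1 \leq i_0<...<i_d \leq n,$$
are all nonzero and of the same sign. For $d=2$ this is the usual notion. In general it is the discrete version of a convex curve, and such polygons are described by the totally positive Grassmannian. Points placed in order on a rational normal curve give examples. For even $d$, the vertices are those of a cyclic polytope. Let $\cal C$ be the manifold of convex $n$-gons modulo projective transformations.
\newline
\newline
{\bf The Maps:\/} Let $I=(i_1,...,i_{d-1})$ be a tuple of positive integers with sum $|I|$, and let $S=\{0,i_1,i_1+i_2,...,|I|\}$. Following \cite{KS2}, let $\Pi_i$ be the hyperplane through the $d$ vertices $P_{i+s}$ with $s \in S$, and define
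\begin{equation}
T_I(P)_i=\Pi_i \cap \Pi_{i+1} \cap ... \cap \Pi_{i+d-1}.
\end{equation}
Three kinds of tuples are special.
\begin{itemize}
\item The {\it trivial\/} tuple $(1,...,1)$. Here $T_I$ just shifts the labels.
\item The {\it short-diagonal\/} tuple $(2,...,2)$.
\item The $m$-{\it dented\/} tuple $(1,...,1,2,1,...,1)$, with the $2$ in position $m$.
\end{itemize}
We call these tuples {\it tame\/}. For $d=2$ the last two both give the pentagram map.

\subsection{The Main Result}

\begin{theorem}
\label{main}
The maps $T_I$ behave as follows.
\begin{enumerate}
\item If $I$ is tame, then $T_I$ is defined on all convex $n$-gons and is a diffeomorphism from the space of convex $n$-gons onto itself.
\item If $I$ is not tame and $n>|I|+d$, then there is a convex $n$-gon $P$ for which $T_I(P)$ is undefined or not convex.
\end{enumerate}
\end{theorem}

\noindent
{\bf Remark:\/} Statement 1 would fail for $n=2d$, since the short-diagonal hyperplanes then satisfy $\Pi_i=\Pi_{i+2}$. Note also that integrability does not decide the matter. The map $T_{(3,1)}$ has a Lax representation \cite{KS2}, but $(3,1)$ is not tame.

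\subsection{The Energy}

Extend the lifts by the rule $V_{i+n}=(-1)^dV_i$, and orient $\R^r$ so that the determinants above are positive. With a hat denoting omission, define
\begin{equation}
A_i=[V_i,...,V_{i+d}], \hskip 20pt
c_{i,m}=[V_i,...,\widehat{V_{i+m}},...,V_{i+r}], \hskip 20pt 0 \leq m \leq r.
\end{equation}
The $m$th {\it energy\/} of $P$ is the projective invariant
\begin{equation}
E_m(P)=\prod_{i=1}^n \frac{c_{i,m}}{c_{i,0}}.
\end{equation}

\begin{theorem}
\label{energy}
Let $I$ be tame.
\begin{enumerate}
\item $T_I$ preserves at least one of $E_1,...,E_d$.
\item Each of $E_1,...,E_d$ has compact sublevel sets in $\cal C$. Hence every orbit of $T_I$ in $\cal C$ is precompact.
\item $T_I$ preserves a smooth positive measure on $\cal C$, and almost every point of $\cal C$ is recurrent.
\end{enumerate}
\end{theorem}

\subsection{The Collapse}

\begin{theorem}
\label{collapse}
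Let $T$ be the short-diagonal map, or the $m$-dented map with $m=1$ or $m=d-1$. Let $P$ be convex. Then there are nested subspaces $F_j \subset \R^r$, of dimensions $j=d-1,d-3,... \geq 1$, such that the span of any $j$ vertices of $T^t(P)$ converges to $F_j$ exponentially fast as $t \to \infty$.
\end{theorem}

So the polygon collapses to the point $F_1$ when $d$ is even and onto the line $F_2$ when $d$ is odd. In $\P^3$ this covers all the nontrivial tame maps. We do not prove collapse for the dented maps with $1<m<d-1$.

To locate the limit, define a linear map of $\R^r$ by
\begin{equation}
\label{GG}
G_P(v)=\sum_{i=1}^n \frac{[v,V_{i+1},...,V_{i+d}]}{A_iA_{i+1}} \sum_{m\ {\rm even}} c_{i,m}V_{i+m}.
\end{equation}
This does not depend on the lifts. Let $\mu_1,...,\mu_r$ be its eigenvalues, listed by non-increasing modulus.

\begin{theorem}
\label{formula}
Let $T$ be the short-diagonal map. For each $j$ in Theorem \ref{collapse} we have $|\mu_j|>|\mu_{j+1}|$, and $F_j$ is the invariant subspace of $G_P$ belonging to $\mu_1,...,\mu_j$. In particular, $F_j$ is defined over an extension of degree at most $\binom{r}{j}$ of the field generated by the coordinates of the vertices.
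\end{theorem}

For $d=2$ we have $G_P=2L-n \cdot {\rm Id}$, where $L$ is Glick's operator, and the statements above about the pentagram map are those of Schwartz and Glick. The new content is in dimensions $d \geq 3$.

\subsection{Paper Organization}

\begin{itemize}
\item \S 2 sets up the homotopy argument and some linear algebra.
\item \S 3 and \S 4 prove the two statements of Theorem \ref{main}.
\item \S 5 proves Theorem \ref{energy}.
\item \S 6 proves Theorems \ref{collapse} and \ref{formula}, and ends with two questions.
\end{itemize}

\section{The Homotopy}

\subsection{Chains}

We will need polygons in several dimensions at once. For $1 \leq j<n$, a {\it chain\/} in $\R^j$ is a sequence of vectors $X_i$, $i \in \Z$, with $X_{i+n}=(-1)^{j-1}X_i$. Its {\it ordered minors\/} are
$$[X_{i_1},...,X_{i_j}], \hskip 30pt i_1<...<i_j<i_1+n.$$
Because of the sign rule, an ordered minor depends only on the set of its indices mod $n$. We call a chain
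\begin{itemize}
\item {\it nice\/} if the consecutive minors $[X_i,...,X_{i+j-1}]$ are all nonzero;
\item {\it positive\/} (or {\it nonnegative\/}) if all the ordered minors are;
\item {\it convex\/} if it is positive for one of the two orientations of $\R^j$;
\item {\it regular\/} if it is nice and $X_{i+1}=\rho X_i$ for a linear map $\rho$ with eigenvalues $\exp(\pi \sqrt{-1}\, a/n)$, where $a=j-1,j-3,...,1-j$.
\end{itemize}
By Vandermonde's formula, the ordered minors of a regular chain equal a fixed constant times $\prod_{a<b}\sin(\pi(i_b-i_a)/n)$. So regular chains are convex. The convex chain which lifts a convex polygon is unique, up to an overall sign and positive rescalings of the individual vectors.

The totally positive Grassmannian is an open cell \cite{POST}. Since $GL_j^+(\R)$ is connected, {\it the positive chains in $\R^j$ form a connected set.\/}

\subsection{The Degeneration Lemma}

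The next result is known from the theory of the nonnegative Grassmannian \cite{POST}. We include a direct proof.

\begin{lemma}[Degeneration]
\label{degen}
A nice nonnegative chain is positive.
\end{lemma}

\startproof
We use induction on $j$, the case $j=1$ being clear. We first show that $X_i$ is never in the span of $j-1$ consecutive vectors whose indices differ from $i$ mod $n$. Otherwise, looking at the first nonzero coefficient, we find $k$ and $x \not =0$ with
$$X_i-xX_k \in {\rm span}(X_{k+1},...,X_{k+j-2}), \hskip 30pt k-n<i<k.$$
Then
$$[X_i,X_{k+1},...,X_{k+j-1}]=x[X_k,...,X_{k+j-1}],$$
$$[X_i,X_{k-1},X_{k+1},...,X_{k+j-2}]=-x[X_{k-1},...,X_{k+j-2}].$$
These are nonzero, so $k+j-1-n<i<k-1$. Thus the left sides are ordered minors with opposite signs, a contradiction.

Now project $X_{i+1},...,X_{i+n-1}$ to $\R^j/X_i$, and use the determinant $[X_i,...]$ there. We get a nonnegative chain of period $n-1$, and we have just shown that it is nice. By induction, all ordered minors involving $X_i$ are positive.
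\endproof

\begin{lemma}[Homotopy]
\label{homotopy}
If a continuous family of nice chains has a connected parameter space and a regular member, then all its members are convex.
\end{lemma}

\startproof
Choose the orientation which makes the regular member positive. The set of parameters giving positive chains is open, and by Lemma \ref{degen} it is closed.
\endproof

In other words, convex chains can be defined by a homotopy to the regular one, just as birds are in \cite{BIRD}.

\subsection{The Linear Relations}

Let $V$ be a positive chain in $\R^r$. Define bi-infinite band matrices by
$$M_{i,i+m}=c_{i,m}, \hskip 30pt D_{i,i+m}=(-1)^mc_{i,m}, \hskip 30pt 0 \leq m \leq r,$$
with all other entries $0$. Cramer's rule says that $DV=0$.

\begin{lemma}
\label{minors}
Suppose $j+r \leq n$, and let $\Omega=\{i,...,i+j+d\}$. The minor of $M$ with rows $i,...,i+j-1$ and column set $J$ is positive if $J \subset \Omega$, and is zero otherwise.
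\end{lemma}

\startproof
These rows of $D$ are supported in $\Omega$, and they form a basis for the linear relations among the $V_l$ with $l \in \Omega$. A subspace and its annihilator have proportional complementary Pl\"ucker coordinates, up to the sign $\prod_{l \in J}(-1)^l$. Passing from $D$ to $M$ removes this sign. So our minor is a constant times the ordered minor of $V$ on $\Omega-J$. The choice $J=\{i,...,i+j-1\}$ shows that the constant is positive.
\endproof

Given $v \in \R^r$, define
\begin{equation}
\ell_i(v)=\frac{[v,V_{i+1},...,V_{i+d}]}{A_iA_{i+1}}.
\end{equation}
Write $v=\sum_l x^i_lV_l$, where the sequence $x^i$ is supported in $\{i,...,i+d\}$. Then $x^i-x^{i+1}$ is a relation among $V_i,...,V_{i+r}$ whose first coefficient is $\ell_i(v)c_{i,0}$. So it is $\ell_i(v)$ times row $i$ of $D$. Summing, we get
\begin{equation}
\label{tails}
x^i_l=\sum_{k \geq i}\ell_k(v)D_{kl}=-\sum_{k<i}\ell_k(v)D_{kl}.
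\end{equation}
In particular the row vector $\ell(v)$ solves $uD=0$, and it determines $v$. This equation is a recurrence of order $r$, so every solution has the form $\ell(v)$.

We also need a classical identity.

\begin{lemma}
\label{wedge}
Given vectors $U_0,U_1,...$ in $\R^r$, let $H_k(v)=[U_k,...,U_{k+d-1},v]$. For $1 \leq p \leq r$ we have
$$(H_0 \wedge ... \wedge H_{p-1})(v_1,...,v_p)=[U_{p-1},...,U_{d-1},v_1,...,v_p]\prod_{k=0}^{p-2}[U_k,...,U_{k+d}].$$
\end{lemma}

\startproof
We may take the $U_k$ generic. Both sides are top degree forms on the quotient of $\R^r$ by $U_{p-1},...,U_{d-1}$. They agree on $(U_d,...,U_{d+p-1})$, because the matrix $H_a(U_{d+b})$ is triangular with diagonal entries $[U_a,...,U_{a+d}]$.
\endproof

\section{The Persistence of Convexity}

\subsection{Goal of the Chapter}

Let $V$ be a positive chain in $\R^r$, and let $s_1<...<s_d$ be the elements of $S$. We represent the hyperplanes by the covectors
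$$\Pi_i(v)=[V_{i+s_1},...,V_{i+s_d},v].$$
They form a chain in the dual space. Let $\Phi_i=[\Pi_i,...,\Pi_{i+d}]$.

\begin{theorem}
\label{nice}
If $I$ is tame then $\Phi_i \not =0$ for all $i$.
\end{theorem}

Let us deduce Statement 1 of Theorem \ref{main}. Theorem \ref{nice} says that $\Pi$ is always nice, and it is regular when $V$ is. By the Homotopy Lemma, $\Pi$ is always convex. So $\alpha_I(P)=\Pi$ defines a smooth map from convex polygons to convex polygons in the dual space.

Let $I^*$ be $I$ read backwards. This tuple is also tame. The vertex $P_k$ is the intersection of the $d$ independent hyperplanes $\Pi_{k-s}$ with $s \in S$. Hence, as in \cite{KS2}, both $\alpha_{I^*} \circ \alpha_I$ and $\alpha_I \circ \alpha_{I^*}$ are shifts of the labels. Therefore $\alpha_I$ is a diffeomorphism, and so is
\begin{equation}
\label{factor}
T_I=\alpha_{(1,...,1)} \circ \alpha_I.
\end{equation}

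It suffices to prove Theorem \ref{nice} for $i=0$. In the trivial case, Lemma \ref{wedge} gives $\Phi_0=A_0 \cdots A_{d-1}$. For later use, note that reversing the order of the vertices preserves convexity and interchanges the roles of $I$ and $I^*$.

\subsection{The Short-Diagonal Case}

Let $B_k=[V_k,V_{k+2},...,V_{k+2d}]$. This is positive because $n>2d$. Apply Lemma \ref{wedge} separately to the even and the odd members of $\Pi_0,...,\Pi_d$. The two lists of vectors left in the brackets together make up $V_{d-1},...,V_{2d-1}$. Wedging the two forms, we get
\begin{equation}
\label{monomial}
\Phi_0=\pm A_{d-1}B_0B_1 \cdots B_{d-2} \not =0.
\end{equation}

\subsection{The Dented Case}

Here $S=\{0,...,d\}-\{m\}$. Set $p=d-m$. By reversal we may assume $m \leq p$. Suppose that $\Pi_0,...,\Pi_d$ all vanish on $v$. We must show that $v=0$.

Our assumption says that $x^i_{i+m}=0$ for $i=0,...,d$. Setting $u_k=(-1)^k\ell_k(v)$, we get from Equation \ref{tails} that
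\begin{equation}
\label{split}
\sum_{k \geq i}u_kM_{k,i+m}=0, \hskip 30pt \sum_{k<i}u_kM_{k,i+m}=0, \hskip 30pt i=0,...,d.
\end{equation}
Let $N$ be the $d \times d$ submatrix of $M$ with rows $0,...,d-1$ and columns $\{m,...,m+d\}-\{d\}$. We renumber the columns $0,...,d-1$. Cut $N$ into blocks after the first $p$ rows and columns. Replace the upper left block by its lower triangular part and the lower right block by its upper triangular part. Call the result
$$\widehat N=\left[\begin{matrix} N_1&N_2 \cr N_3&N_4 \end{matrix}\right].$$
The triangular blocks $N_1$ and $N_4$ have positive diagonals. The first sum in Equation \ref{split} for $i<p$, together with the second for $i>p$, says exactly that
\begin{equation}
\label{kernel}
(u_0,...,u_{d-1})\widehat N=0.
\end{equation}

\begin{lemma}
The matrices $N_1^{-1}N_2$ and $N_4^{-1}N_3$ have nonnegative entries.
\end{lemma}

\startproof
Fix $b \geq p$. The corresponding column $\phi$ of $N_1^{-1}N_2$ solves
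$$\sum_{a \leq k}N_{ka}\phi_a=N_{kb}, \hskip 30pt k=0,...,p-1.$$
Clearly $\phi_0 \geq 0$. Suppose $\phi_0,...,\phi_k \geq 0$. To get $\phi_{k+1} \geq 0$ we need
$$\sum_{a \leq k}N_{k+1,a}\phi_a \leq N_{k+1,b}.$$
If $N_{kb}=0$, then the entries above it also vanish, by the band structure. In this case $\phi_0=...=\phi_k=0$ and we are done. If $N_{kb}>0$, then Lemma \ref{minors} with $j=2$ gives $N_{k+1,a} \leq N_{ka}N_{k+1,b}/N_{kb}$. Multiply by $\phi_a$ and sum. The proof for $N_4^{-1}N_3$ is the same, with the order of the rows and columns reversed.
\endproof

\begin{lemma}
$\widehat N$ is invertible.
\end{lemma}

\startproof
Let $Z=N_1^{-1}N_2N_4^{-1}N_3$. Since $\det \widehat N=\det N_1\det N_4\det({\rm Id}-Z)$, it suffices to show that the spectral radius $\lambda$ of $Z$ is less than $1$. We may assume $\lambda>0$. As $Z$ is nonnegative, the Perron--Frobenius Theorem gives an eigenvector $\phi \geq 0$ with eigenvalue $\lambda$. Let $\psi=N_4^{-1}N_3\phi \geq 0$. Then
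$$\lambda N_1\phi=N_2\psi, \hskip 30pt N_3\phi=N_4\psi,$$
and in particular $\psi \not =0$. For $k=p-1$ and $k=p$, define
$$f_k=\sum_{a<p}N_{ka}\phi_a, \hskip 30pt g_k=\sum_{b \geq p}N_{kb}\psi_b.$$
These two rows are the same in $N$ and $\widehat N$. Hence $\lambda f_{p-1}=g_{p-1}$ and $f_p=g_p$. Since $m \leq p$, all the entries $N_{kb}$ in the sums $g_k$ are positive. So all four numbers are positive. Now
$$(1-\lambda)f_{p-1}g_p=f_{p-1}g_p-g_{p-1}f_p=\sum_{a<p \leq b}\phi_a\psi_b\,(N_{p-1,a}N_{pb}-N_{p-1,b}N_{pa}).$$
By Lemma \ref{minors} every term is nonnegative, and a term with $\phi_aN_{p-1,a}>0$ and $\psi_b>0$ is positive. Such a term exists, so $\lambda<1$.
\endproof

Equation \ref{kernel} now gives $u_0=...=u_{d-1}=0$. The first sum in Equation \ref{split}, with $i=p$, then gives $u_d=0$. Hence $x^0=x^{d+1}$. These two sequences have disjoint supports, so $v=0$. This proves Theorem \ref{nice}.

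\section{The Failure of Convexity}

\subsection{Goal of the Chapter}

Call $I$ {\it wild\/} if, for every $n>|I|+d$, the function $\Phi_0$ takes both signs on positive chains. In this case $\Phi_0$ vanishes on some positive chain, by connectedness. Then $\Pi_0,...,\Pi_d$ have a common point, and either $T_I(P)$ is undefined or two of its vertices coincide. So Statement 2 of Theorem \ref{main} is a consequence of the next result.

\begin{theorem}
\label{wild}
A tuple which is not tame is wild.
\end{theorem}

\subsection{Raising the Dimension}

\begin{lemma}
\label{raise}
If a block of consecutive entries of $I$ is wild, then $I$ is wild.
\end{lemma}

\startproof
By induction and reversal, we may assume that the block $I'$ is $I$ with its last entry removed. Let $V'$ be a positive chain in $\R^d$, and let $\Pi'$ be its chain of $I'$-hyperplanes. Define a chain in $\R^{d+1}$ by
$$V_k=(V'_k,h^k), \hskip 30pt k=0,...,n-1.$$
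Expanding minors along the last coordinate, we see that $V$ is positive for large $h$. Let $s=|I|$. For $0 \leq i \leq d$ the same expansion gives
$$-h^{-s-i}\,\Pi_i(v,y)=\Pi'_i(v)+O(|v|/h)-h^{-s-i}[V'_{i+s_1},...,V'_{i+s_d}]\,y.$$
Take the determinant of these $d+1$ covectors and multiply by $h^s$. As $h \to \infty$ the result tends to
$$\pm[V'_{s_1},...,V'_{s_d}]\,[\Pi'_1,...,\Pi'_d],$$
with a sign that depends only on $d$. The first factor is positive and the second takes both signs as $V'$ varies.
\endproof

A tuple which is not tame either has an entry $q \geq 3$, or else consists of at least two $2$s and at least one $1$. In the second case, either two of the $2$s are separated by $1$s, or all the $2$s are adjacent. So, up to reversal, the tuple contains one of the blocks
\begin{equation}
\label{blocks}
(q), \hskip 30pt (1,2,2), \hskip 30pt (2,1,...,1,2),
\end{equation}
where the last has at least one $1$. It remains to show that these are wild.

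\subsection{The Three Cases}

Take $V_k=(1,z_k,...,z_k^d)$ with $z_0<...<z_{n-1}$. This is a positive chain. Covectors are now polynomials of degree at most $d$, and $\Pi_i$ is a positive multiple of
$$f_i(z)=\prod_{s \in S}(z-z_{i+s}).$$
We want the determinant $\delta$ of the coefficients of $f_0,...,f_d$ to take both signs. By continuity we may let some of the $z_k$ coincide. We may also send the last few to $+\infty$. After rescaling, this deletes the corresponding factors and multiplies $\delta$ by a fixed sign.
\newline
\newline
{\bf Case 1:\/} Let $I=(q)$ with $q \geq 3$. Give $z_0,z_1,z_2,z_q,z_{q+1},z_{q+2}$ the values $-2,-1,0,1,x,\infty$, where $x>1$. The polynomials are $(z+2)(z-1)$ and $(z+1)(z-x)$ and $z$. So $\delta=\pm(x-2)$.
\newline
\newline
{\bf Case 2:\/} Let $I=(1,2,2)$, so that $S=\{0,1,3,5\}$. Give $z_0,...,z_9$ the values $x,1,2,3,4,5,6,\infty,\infty,\infty$, where $x<1$. Then
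$$f_0=(z-x)(z-1)(z-3)(z-5), \hskip 20pt f_1=(z-1)(z-2)(z-4)(z-6),$$
$$f_2=(z-2)(z-3)(z-5), \hskip 12pt f_3=(z-3)(z-4)(z-6), \hskip 12pt f_4=(z-4)(z-5).$$
With $g=(z-3)(z-4)(z-5)$ we have
$$f_0-\tfrac32(4-x)f_2=(z-3+\tfrac x2)\,g, \hskip 30pt f_1-6f_3-3f_4=(z-7)\,g.$$
Evaluation at $3,4,5$ shows that $f_2,f_3,f_4$ are independent modulo $g$. So $\delta$ is a nonzero constant times $x+8$.
\newline
\newline
{\bf Case 3:\/} Let $I=(2,1,...,1,2)$, so that $d \geq 4$ and $S=\{0,...,d+1\}-\{1,d\}$. Put $z_k=0$ for $k \leq d-2$ and $z_k=\infty$ for $k \geq d+3$. Give the four remaining parameters the values $0<a<b<c<e$. Then
$$f_0=z^{d-2}(z-a)(z-c), \hskip 30pt f_1=z^{d-3}(z-a)(z-b)(z-e),$$
$$f_{d-1}=(z-a)(z-c)(z-e), \hskip 30pt f_d=(z-b)(z-e).$$
The polynomials $f_2,...,f_{d-2}$ have degree less than $d$ and vanish at $0,b,c$. They are independent: $f_{d-2}$ is the only one which is nonzero at $a$, and the others vanish to distinct orders at $0$. So they form a basis of the common kernel of four functionals, namely the coefficient of $z^d$ and the values at $b,0,c$.

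Apply these functionals to $f_0,f_1,f_{d-1},f_d$ and remove a nonzero factor from each row. We find that $\delta$ is a continuous nowhere vanishing multiple of
$$\det\left[\begin{matrix} 1&1&0&0 \cr b^{d-2}&0&b-e&0 \cr 0&0&-ac&b \cr 0&c^{d-3}(c-a)&0&1 \end{matrix}\right]
=\pm\big(bc^{d-3}(c-a)(e-b)-acb^{d-2}\big).$$
The expression in parentheses is negative when $a,b,c,e$ are all near $1$, and positive when $e$ is large. This finishes the proof of Theorem \ref{wild}.

\section{The Energy}

\subsection{Invariance}
\label{invariance}

The trivial map preserves all the energies. For the other tame maps we use a description due to Izosimov \cite{IZOS}. Split $\{0,...,r\}$ into two sets $J_+$ and $J_-$, where $J_+$ consists of the even numbers in the short-diagonal case and $J_+=\{0,...,m\}$ in the $m$-dented case. Split $D=D_++D_-$ accordingly, by diagonals, and define
\begin{equation}
W=D_+V=-D_-V.
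\end{equation}
Each $W_i$ is a nontrivial combination of independent vectors, so it is nonzero.

\begin{lemma}
\label{radon}
$W$ is a convex chain. Up to a shift of labels, it represents $T_I(P)$ in the short-diagonal case and $T_I^{-1}(P)$ in the dented case.
\end{lemma}

\startproof
In the short-diagonal case, let $i-d+2 \leq k \leq i+1$. Then $\Pi_k$ contains all the $V_l$ with $i \leq l \leq i+r$ and $l \equiv k$ mod $2$. So $W_i$ lies on these $d$ consecutive hyperplanes.

In the dented case, write $P=T_I(Q)$. The $k$th diagonal hyperplane of $Q$ is spanned by $P_{k-d+1},...,P_k$. Of the $d$ diagonal hyperplanes which meet at $Q_{i+m+d}$, the first $d-m$ contain $P_i,...,P_{i+m}$ and the last $m$ contain $P_{i+m+1},...,P_{i+r}$. So they all contain $W_i$.

In both cases $W$ is nice, by Theorem \ref{main}, and it is regular when $V$ is. Now use the Homotopy Lemma.
\endproof

We put a tilde on objects associated to $W$. The following identity is the refactorization relation of \cite{IZOS}. Its use to produce an energy follows Izosimov's argument in \cite[\S 9.1]{BIRD}.

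\begin{lemma}
\label{refactor}
$\widetilde D_+D_-=\widetilde D_-D_+$.
\end{lemma}

\startproof
The difference of the two sides sends $V$ to $-\widetilde DW=0$. Its $i$th row is supported on $i+J_++J_-$. This is an arithmetic progression of $r$ indices which are distinct mod $n$. The corresponding vectors are independent, so the row is zero.
\endproof

Let $b=\min J_-$, so that $1 \leq b \leq d$. Comparing the first nonzero diagonals in Lemma \ref{refactor} gives $\widetilde c_{i,0}c_{i,b}=\widetilde c_{i,b}c_{i+b,0}$. The product over $i$ gives $E_b(W)=E_b(V)$. This is Statement 1 of Theorem \ref{energy}.

\subsection{Compactness}

Up to conventions, $\log E_1$ is the planar kinematics potential of Cachazo and Early \cite{CE}, which they relate to the mirror superpotential of the Grassmannian. We will not need that theory. Consider the cross ratios
$$y_{i,m}=\frac{c_{i,m+1}\,c_{i+1,m-1}}{c_{i,m}\,c_{i+1,m}}, \hskip 30pt 1 \leq m \leq d.$$
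By Lemma \ref{minors} they lie in $(0,1)$. We have $E_0=E_r=1$ and
\begin{equation}
\label{products}
\prod_iy_{i,m}=\frac{E_{m-1}E_{m+1}}{E_m^2}, \hskip 30pt \prod_{i,m}y_{i,m}=\frac{1}{E_1E_d}.
\end{equation}
So $\log E_m$ is a strictly concave function of $m$ which vanishes at both ends. Hence
\begin{equation}
\label{compare}
1<E_k \leq E_m^d, \hskip 30pt 1 \leq k,m \leq d.
\end{equation}

Take a sequence in $\cal C$ on which one of $E_1,...,E_d$ is bounded. Then all of them are bounded, and Equation \ref{products} keeps every $y_{i,m}$ away from $0$. Replacing $V_i$ by $g_iV_i$ multiplies $c_{i,1}/c_{i,0}$ by $g_i/g_{i+1}$. So we can arrange that $c_{i,1}/c_{i,0}=E_1^{1/n}$ for all $i$. The identity
$$\frac{c_{i,m+1}}{c_{i,m}}=y_{i,m}\,\frac{c_{i+1,m}}{c_{i+1,m-1}}$$
shows inductively that all the ratios $c_{i,m}/c_{i,r}$ stay in a compact subset of $(0,\infty)$. Pass to a subsequence on which they converge.

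Normalize so that $V_0,...,V_d$ is the standard basis. The recurrence $DV=0$ shows that the chains converge. The limit is nonnegative. It is nice because $A_0=1$ and $A_{i+1}/A_i=c_{i,0}/c_{i,r}$. By the Degeneration Lemma it is positive. This proves Statement 2 of Theorem \ref{energy}.

\subsection{The Volume}

The density $|dV_1 \cdots dV_n|/\prod|A_i|$ is invariant under $GL_r(\R)$ and under all rescalings $V_i \to g_iV_i$. Dividing it by the Haar measure $\prod|dg_i/g_i|$, we get a projectively invariant smooth measure $\nu$ on the space of convex polygons. Compare \cite{SCH2} for the planar case.

\begin{lemma}
If $I$ is tame then $\alpha_I$ carries $\nu$ to the corresponding measure for the dual space.
\end{lemma}

\startproof
Consider the manifold of pairs $(V,\Pi)$, where $V$ is any lift of a convex polygon $P$ and $\Pi$ is now any lift of $\alpha_I(P)$. It is cut out by the $nd$ equations $\Pi_i(V_{i+s})=0$. Let $\sigma$ be Lebesgue density divided by the differentials of these equations. Define $\tau_i$ and $\tau'_k$ by
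$$\Pi_i=\tau_i\,[V_{i+s_1},...,V_{i+s_d},\,\cdot\,], \hskip 30pt V_k=\tau'_k\,[\Pi_{k-s_d},...,\Pi_{k-s_1},\,\cdot\,].$$
Choose $e$ with $[V_{i+s_1},...,V_{i+s_d},e]=1$. The values of $\Pi_i$ on this basis are volume preserving coordinates, and on our manifold the last one is $\tau_i$. Therefore $\sigma=|dV||d\tau|$. Symmetrically, $\sigma=|d\Pi||d\tau'|$.

Dividing both expressions by the Haar measure of the group of all rescalings, we see that the lemma amounts to
\begin{equation}
\label{jacobian}
\prod|\tau_iA_i|=\prod|\tau'_i\Phi_i|.
\end{equation}
Both sides have degree $1$ in each $\Pi_i$, so we may take $\tau_i=1$.

In the dented case, and in the trivial case with $m=d$, the only covector among $\Pi_{k-d},...,\Pi_k$ which does not occur in the formula for $V_k$ is $\Pi_{k-m}$. Hence $|\tau'_k\Phi_{k-d}|=|\Pi_{k-m}(V_k)|=|A_{k-m}|$, and Equation \ref{jacobian} follows. In the short-diagonal case, Lemma \ref{wedge} with $p=d$ gives $\prod|\tau'_k|=\prod|B_k|^{1-d}$, and Equation \ref{jacobian} follows from Equation \ref{monomial}.
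\endproof

By Equation \ref{factor}, the map $T_I$ preserves $\nu$. The first $d+2$ vertices of a convex polygon form a projective frame, so the space of convex polygons is $PGL_r(\R) \times \cal C$. In these coordinates $\nu$ is the product of Haar measure and a smooth positive measure on $\cal C$, and $T_I$ acts on the fibers by right translations. The group is unimodular, so $T_I$ preserves the measure on $\cal C$. The Poincar\'e Recurrence Theorem, applied to the compact invariant sublevel sets of the energy, finishes the proof of Theorem \ref{energy}.

\section{The Collapse}

\subsection{Another Homotopy}

In this chapter $j \geq 1$ is one of the numbers $d-1,d-3,...$, so chains in $\R^j$ and in $\R^r$ obey the same sign rule. The letters $H,J$ denote $j$-element subsets of $\Z/n$. For a chain $V$ we write $V_J$ for the ordered wedge product of the vectors indexed by $J$. An {\it interval\/} is a set of $j$ cyclically consecutive indices.

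A linear operator $K$ on sequences with $f_{i+n}=(-1)^df_i$ is an $n \times n$ matrix. It acts on chains, and its $j \times j$ minors satisfy
\begin{equation}
\label{binet}
(KX)_H=\sum_JK_{HJ}X_J.
\end{equation}

\begin{lemma}[Transfer]
Let $K$ depend continuously on a positive chain $V$ in $\R^r$, and commute with the index shift when $V$ is regular. Suppose that for every $V$ and every interval $H$, the minors $K_{HJ}$ are nonnegative and not all zero. Then $K_{HJ} \geq 0$ for all $H$ and $J$.
\end{lemma}

\startproof
Let $X$ range over positive chains in $\R^j$. The pairs $(V,X)$ form a connected set. By Equation \ref{binet} the chain $KX$ has positive consecutive minors, and it is regular when $V$ and $X$ are. By the Homotopy Lemma, $KX$ is always positive. Now multiply each $X_i$ with $i \not \in J$ by $\epsilon$, and let $\epsilon \to 0$ in Equation \ref{binet}.
\endproof

Let $\ell_H$ be the ordered wedge product of the covectors $\ell_i$ with $i \in H$.

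\begin{lemma}
\label{pairing}
$\ell_H(V_J) \geq 0$ for all $H$ and $J$.
\end{lemma}

\startproof
Apply the Transfer Lemma to $K_{ik}=\ell_i(V_k)$. Let $H=\{i,...,i+j-1\}$. Since $dj$ is even, Lemma \ref{wedge} shows that $\ell_H(V_J)$ is a positive multiple of the determinant $[V_{i+j},...,V_{i+d},V_J]$. Take the representatives of $J$ in $\{i+j,...,i+j+n-1\}$. The determinant is zero if an index repeats, and otherwise it is an ordered minor. The second case occurs for some $J$.
\endproof

Let $C(V) \subset \bigwedge^j\R^r$ be the convex cone generated by the $V_J$. It has non-empty interior. The $\ell_i$ span the dual of $\R^r$, so Lemma \ref{pairing} shows that $\xi=\sum_H\ell_H$ is positive on $C(V)-\{0\}$. When $j=1$, the slice $\xi=1$ of this cone is the convex hull of the polygon.

\subsection{Nested Cones}

By reversal, it suffices to prove Theorem \ref{collapse} for the short-diagonal and $1$-dented maps. We ignore shifts of labels.

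\begin{lemma}
\label{step}
The polygons $T^t(P)$ have convex lifts $V^t$ with $V^{t+1}=K_tV^t$, where all the $j \times j$ minors of $K_t$ are nonnegative. If $H$ is an interval then $(K_t)_{H,H}>0$ and $(K_t)_{H,H+\eta}>0$. Here $\eta=\pm 1$ depends only on $T$.
\end{lemma}

\startproof
For the short-diagonal map, the even and odd terms of $MV$ have the same sum $W$. So $W=KV$ with $K=M/2$. Since $j+r \leq 2d<n$, Lemma \ref{minors} gives the hypothesis of the Transfer Lemma, and it also gives the last claim with $\eta=1$.

For the $1$-dented map, let $V$ be a positive lift of $T(P)$. By Lemma \ref{radon}, the vectors $U_i=c_{i,1}V_{i+1}-c_{i,0}V_i$ form a convex lift of $P$. Define $Y=KX$ by the equation
$$c_{i,1}Y_{i+1}=c_{i,0}Y_i+X_i,$$
so that $V=KU$. Going once around the polygon, we find that $(1-(-1)^d/E_1)Y_i$ is a combination of $X_{i-1},...,X_{i-n}$ with positive coefficients. The factor in front is positive, by Equation \ref{compare}. In particular $K$ is well defined. The product $Y_i \wedge ... \wedge Y_{i+j-1}$ is a positive multiple of $Y_i \wedge X_i \wedge ... \wedge X_{i+j-2}$. So it is a combination, with positive coefficients, of the ordered products
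$$X_{i-k} \wedge X_i \wedge ... \wedge X_{i+j-2}, \hskip 30pt k=1,...,n-j+1.$$
The Transfer Lemma applies, and the two extreme values of $k$ give the last claim with $\eta=-1$. To match $U$ with a previously chosen lift of $P$, we adjust the overall sign of $V$ and multiply $K$ by a positive diagonal matrix.
\endproof

Let $C_t=C(V^t)$. Equation \ref{binet} now gives $C_{t+1} \subset C_t$.

\begin{lemma}
\label{strict}
All the $j \times j$ minors of $Q=K_{t+n-1} \cdots K_t$ are positive. Hence $C_{t+n}-\{0\}$ lies in the interior of $C_t$.
\end{lemma}

\startproof
By the Cauchy--Binet formula and Lemma \ref{step}, all the minors are nonnegative, and $Q_{HJ}>0$ whenever $H$ and $J$ are both intervals. Fix an interval $H$ and keep only these rows of $Q$. The $n$ columns then form a nice nonnegative chain in $\R^j$. By the Degeneration Lemma, $Q_{HJ}>0$ for all $J$. Now fix any $J$, keep only these columns, and apply the same argument to the $n$ rows.
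\endproof

We use Birkhoff's theorem \cite{BIR}: Let $(q_{ab})$ be a matrix with positive entries, and let $\Delta$ be the logarithm of the largest of the ratios $q_{ab}q_{ce}/(q_{ae}q_{cb})$. The matrix maps the nonnegative orthant, minus the origin, to a set of diameter $\Delta$ in the Hilbert projective metric, and it contracts this metric by the factor $\tanh(\Delta/4)$.

Apply this to $\bigwedge^jQ$, acting on row vectors. The number $\Delta$ does not depend on the lifts, and it is a continuous function of the class of $T^t(P)$ in $\cal C$. By Theorem \ref{energy} it is bounded along the orbit. Hence the rows of $\bigwedge^j(K_{t-1} \cdots K_0)$ are exponentially close to each other in the Hilbert metric. These rows express the generators of $C_t$ in terms of the generators of $C_0$. So the slice $C_t \cap \{\xi=1\}$, with $\xi$ taken from $V^0$, has exponentially small diameter.

The nested cones therefore shrink to a single ray, spanned by some $\omega$, and the directions of all the $V^t_J$ converge to this ray exponentially fast. The Grassmannian is closed, so $\omega$ represents a $j$-dimensional subspace $F_j$. The inclusions $F_{j-2} \subset F_j$ are limits of inclusions between spans of vertices. This proves Theorem \ref{collapse}.

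\subsection{The Formula}

Now let $T$ be the short-diagonal map. Write $\langle u,X\rangle=\sum_{i=1}^nu_iX_i$. For sequences obeying our sign rule and a periodic band matrix $Z$, we have $\langle uZ,X\rangle=\langle u,ZX\rangle$. Equation \ref{GG} reads
$$G_P(v)=\langle \ell(v),D_+V\rangle=\langle \ell(v),W\rangle.$$
Conserved operators of this kind arise as infinitesimal monodromies in \cite{AI} and \cite{STI}. We check the conservation of ours directly.

\begin{lemma}
\label{conserved}
$G_{T(P)}=G_P$.
\end{lemma}

\startproof
For a band matrix $Z$, define $Z'_{kl}=(l-k)Z_{kl}$. This operation obeys the product rule. The vectors $Y_i=\sum_l(l-i)x^i_lV_l$ have period $n$, and
$$\ell_i(v)(D'V)_i=\sum_l(l-i)(x^i_l-x^{i+1}_l)V_l=Y_i-Y_{i+1}-v.$$
Hence $\langle \ell(v),D'V\rangle=-nv$. The same identity holds for $W$.

Lemma \ref{refactor} is equivalent to $\widetilde D_+D=\widetilde DD_+$. So $u=\widetilde \ell(v)\widetilde D_+$ solves $uD=0$, and therefore $u=\ell(w)$ for some $w$. Using $DV=0$ and $\widetilde \ell(v)\widetilde D=0$, we compute
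$$-nw=\langle \widetilde \ell(v),(\widetilde D_+D)'V\rangle=\langle \widetilde \ell(v),(\widetilde DD_+)'V\rangle=\langle \widetilde \ell(v),\widetilde D'W\rangle=-nv.$$
So $w=v$, and $G_{T(P)}(v)=\langle \widetilde \ell(v),\widetilde D_+W\rangle=\langle \ell(v),W\rangle=G_P(v)$.
\endproof

Let $\Gamma=\bigwedge^jG_P$. Then
$$\Gamma(V_J)=\sum_H\ell_H(V_J)\,W_H.$$
By Lemma \ref{pairing} the coefficients are nonnegative, and their sum $\xi(V_J)$ is positive. So $\Gamma$ maps $C_0-\{0\}$ into $C_1-\{0\}$. By Lemma \ref{conserved}, the same operator maps $C_t-\{0\}$ into $C_{t+1}-\{0\}$ for every $t$. Thus $\omega$ is an eigenvector of $\Gamma$. Moreover, by Lemma \ref{strict}, $\Gamma^n$ maps $C_0-\{0\}$ into the interior of $C_0$.

We now use the Perron--Frobenius Theorem for cones \cite{KR}: If a linear map sends the nonzero points of a closed pointed convex cone into its interior, then any eigenvector in the cone belongs to a simple eigenvalue which exceeds all others in modulus.

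So $\omega$ belongs to a simple dominant eigenvalue of $\Gamma$. The eigenvalues of $\Gamma$ are the products of $j$ of the $\mu_i$. Hence $|\mu_j|>|\mu_{j+1}|$, and $\omega$ represents the invariant subspace belonging to $\mu_1,...,\mu_j$. Finally, $\Gamma$ is a matrix of size $\binom{r}{j}$ whose entries are rational in the vertices. Once we adjoin its dominant eigenvalue, we find $\omega$ by solving linear equations. This proves Theorem \ref{formula}.

\subsection{Two Questions}

The dented maps with $1<m<d-1$ preserve convexity and have precompact orbits, but we have no version of Lemma \ref{step} for them.

\begin{question}
Does Theorem \ref{collapse} hold for all the dented maps?
\end{question}

Khesin and Soloviev \cite{KS2} also allow the intersected hyperplanes to be non-consecutive. This gives the maps $\alpha_{I'} \circ \alpha_I$. By \S 3, such a map preserves convexity when both tuples are tame. It is a relabeling, wherever defined, when $I'=I^*$.

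\begin{question}
Does any other pair $(I,I')$ preserve convexity for all large $n$?
\end{question}

\end{document}
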